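# Policy regret under monotone agent selection: a correction and a one-deviation proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Collina, Gupta and Roth says that a principal who selects among strategic agents with a monotone bandit algorithm of external regret $R$ has policy regret at most $R$. As printed, the theorem is false, even for the authors' own algorithm and a linear contract. We identify three hypotheses that their argument uses tacitly, and show that none can be dropped. Under them we prove the same bound $R$ in half a page, using one deviation per agent. A variant of the deviation recovers their concrete guarantee, with rate $T^{2/3}$ in place of $T^{3/4}$, when agents can opt out and feedback is randomly rounded.

## 1. Previous work and what is new

Collina, Gupta and Roth [CGR] state the following as their main theorem.

> **[CGR, Theorem 4].** If the Principal is selecting Agents with a monotone selection mechanism with external regret bounded by $R(T)$, the Principal has policy regret at most $R(T)$.

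Their Theorem 5 deduces policy regret $2\sqrt{k}\,(\log k)^{1/4}T^{3/4}$ for their algorithm MonoBandit(MW), with $k$ agents and $T$ rounds.

Theirs is the only earlier argument I know of. It uses a subgame decomposition (Lemmas 1 and 7), a characterization of the benchmark equilibria (Lemma 9), a deviation at a single history (Lemma 10), and the regret bound (Lemma 11). Strategic arms are also studied in [BMSW] and [ESS], in different models and with different benchmarks.

The proof of Lemma 10 rests on the chain

$$\text{more effort}\ \Rightarrow\ \text{better feedback}\ \Rightarrow\ \text{more hires}\ \Rightarrow\ \text{more utility}.$$

Each implication can fail under the printed assumptions, and the theorem fails with it. **I therefore do not prove the statement as printed: I disprove it and prove a corrected one.** The contributions are:

1. **A short proof of the corrected theorem (Section 3).** It has one hypothesis for each implication and the original conclusion. I keep the plan of [CGR], which is to show that effort is at least myopic and then apply the regret bound. The new step is to raise an agent's effort at all histories at once. This removes the subgames, continuation values and characterization of benchmark equilibria. No concavity or affinity is used.
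2. **A repair of their Theorem 5 (Section 4).** It needs only the opt-out assumption suggested in [CGR], a mild condition on the contract, and rounded feedback.
3. **Three counterexamples (Section 5).** Each satisfies all the printed assumptions, violates exactly one of the three hypotheses, and has linear policy regret.

No result of [CGR] is used. The positive results hold for every non-responsive equilibrium. I do not address general equilibrium existence or limited liability.

## 2. The model

**Payoffs.** There is a finite set $Y$ of states and a fixed contract $v$. In round $t$ the principal hires an agent $I_t$ or takes an outside option worth $0$. The hired agent $i$ chooses an effort $a\in[0,1]$ before seeing the state $y_t$. One of finitely many outcomes, with return $r\in[-1,1]$, is then drawn from a law depending on $(i,a,y_t)$.

The agent gets $v(r)-c_i(a)$, with mean $u_i(a,y_t)$. The principal gets $r-v(r)$, with mean $w_i(a,y_t)$. As in [CGR], $u_i$ is continuous in $a$. Agent $i$ maximizes her expected total utility under a full-support belief on $Y^T$. We write $\mathbb E_i$ for expectation under this belief.

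The *standing assumptions* of [CGR] are that $v$ is concave and increasing, $c_i$ is convex and increasing, the outcome law is affine in $a$, and the mean return is nondecreasing in $a$. Their Remark 1 also suggests an *exit option*: effort $0$ costs nothing and surely returns $0$. We assume these only where stated.

**Randomness and feedback.** Round $t$ uses a coin $\rho_t$ for the principal and uniform noise $\xi_t\in[0,1]$ for the outcome. All these variables are independent of one another and of the states, and are published after their round.

The mechanism $f$ receives feedback $x_i(a,y,\xi)\in[-1,1]$ with mean $w_i(a,y)$. Normally this is the principal's payoff in suitable units. In Corollary 4 it is a random rounding of that payoff, and the rounding counts as part of the outcome. The mechanism chooses $I_t$ from earlier hires, earlier feedback and $\rho_1,\dots,\rho_t$. Earlier coins are allowed because MonoBandit must remember when it explored.

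[CGR] leave open how the noise generates the outcome. The choice matters, because policies may read the published noise. We list outcomes in increasing order of feedback and use inverse-transform sampling. The counterexamples do not depend on this convention.

**Equilibrium and policy regret.** Let $h_t=(y_s,\rho_s,\xi_s)_{s<t}$. Its law does not depend on anyone's efforts. A pure policy is *non-responsive* if the effort $a_{i,t}$ that agent $i$ would exert if hired is a function of $h_t$. Throughout, *equilibrium* means a Nash equilibrium in such policies.

Let $U(f,a,y)$ be the principal's expected total payoff under the profile $a$ and the state sequence $y$. Let $f_i$ be the mechanism that always hires $i$. The *policy regret* of $f$ at $y$ is

$$\max_i\ \min_{a\in\mathrm{Eq}(f_i)}U(f_i,a,y)\;-\;\min_{a\in\mathrm{Eq}(f)}U(f,a,y).$$

**External regret.** A *table* $(x_{i,t})$ lists the feedback each agent would give in each round if hired. The mechanism has *external regret at most $R$* if

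$$\mathbb E\sum_t x_{I_t,t}\ \ge\ \mathbb E\sum_t x_{i,t}-R$$

for every $i$ and every table whose round-$t$ entries are functions of $\rho_{<t}$. This is the adaptive-adversary guarantee of [CGR].

**Myopic effort.** Put $\bar u_{i,t}(a)=\mathbb E_i[u_i(a,y_t)\mid y_{<t}]$, and let $m_{i,t}$ be its least maximizer. Both depend only on $y_{<t}$.

For a non-responsive profile $a$, put $q_{i,t}=\Pr[I_t=i\mid h_t]$. Given $h_t$, the hire depends only on $\rho_t$, which is independent of $y_t$. So agent $i$'s expected utility is

$$\mathbb E_i\sum_t q_{i,t}\,\bar u_{i,t}(a_{i,t}).\tag{1}$$

## 3. The corrected theorem

The three implications correspond to three hypotheses.

- **(E) Effort improves feedback.** $x_i(a,y,\xi)$ is nondecreasing in $a$.
- **(M) The mechanism is monotone.** For every $t$ and every fixed $\rho_{<t}$, the probability that $f$, run on a table, hires $i$ in round $t$ is nondecreasing in $i$'s entries.
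- **(P) Being hired is not a loss.** $\bar u_{i,t}(a)\ge0$ for all $a\ge m_{i,t}$.

Under our sampling convention, (E) is first-order stochastic dominance, whereas [CGR] assume only monotone mean returns. It holds in the deterministic-return model of their introduction whenever $r-v(r)$ is nondecreasing.

The formal definition of monotonicity in [CGR] is different from (M). It says that raising one of $i$'s returns in a transcript, *with all recorded hires and other returns frozen*, does not lower her later hiring probabilities. Call this *transcript monotonicity*. Hypothesis (M) is closer to what their appendix verifies for MonoBandit, and is analogous to pointwise monotonicity in bids [BSS].

**Theorem 1.** *Assume (E), (M) and (P), and let $f$ have external regret at most $R$. For every equilibrium $a$ of $f$, every $y\in Y^T$ and every agent $i$,*

$$U(f,a,y)\ \ge\ \sum_t w_i(m_{i,t},y_t)-R.$$

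*In particular, the policy regret is at most $R$.*

**Proof.** Define the non-responsive profile $b$ by $b_{i,t}=\max(a_{i,t},m_{i,t})$.

*Step 1: a hired agent already plays $b$.* Let agent $i$ alone switch to $b_i$, and drop the index $i$. Fix the states, coins and noise. The other agents' table entries do not change, by non-responsiveness. Hers weakly increase, by (E). So her new hiring probabilities satisfy $q'_t\ge q_t$, by (M). The switch is not profitable, so (1) gives

$$0\ \ge\ \mathbb E_i\sum_t\Big[(q'_t-q_t)\,\bar u_t(b_t)\;+\;q_t\big(\bar u_t(b_t)-\bar u_t(a_t)\big)\Big].$$

The first term is nonnegative by (P). The second is zero if $a_t\ge m_t$ or $q_t=0$. Otherwise it is positive, because $m_t$ is the least maximizer. Hence

$$a_t=b_t\quad\text{almost surely on the event }\{q_t>0\}.\tag{2}$$

Her belief has full support, so (2) also holds under every fixed $y$.

*Step 2: apply the regret bound to $b$.* Fix $y$. By (2) for all agents and induction on $t$, the profiles $a$ and $b$ almost surely produce the same hires and outcomes. Given all the noise, the round-$t$ entries $x_j(b_{j,t},y_t,\xi_t)$ of $b$'s table are functions of $\rho_{<t}$. The regret bound, averaged over the noise, and then (E) give

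$$U(f,a,y)=U(f,b,y)\ \ge\ \mathbb E\sum_t w_i(b_{i,t},y_t)-R\ \ge\ \sum_t w_i(m_{i,t},y_t)-R.$$

The last sum is $U(f_i,m,y)$. The profile $m$ is an equilibrium of $f_i$, because under $f_i$ effort has no effect on hiring. This bounds the policy regret. ∎

The proof uses (P) only at the efforts $b_{i,t}$. It also makes no claim about the effort of an agent who has no chance of being hired, which Nash equilibrium does not constrain.

## 4. A mechanism for which the exit option suffices

For $k\ge2$, $0<\varepsilon<1$ and $\eta>0$, define $\mathrm{MB}(\varepsilon,\eta)$ as follows. In each round:

- With probability $\varepsilon$, hire a uniformly random agent. Call this an *audit* of that agent.
- Otherwise, hire $i$ with probability $p_{i,t}\propto e^{\eta S_{i,t}}$. Here the *score* $S_{i,t}$ is the sum of $i$'s recorded feedback in her earlier audits.

This is MonoBandit(MW) from [CGR], with losses equal to negated feedback and learning rate $\eta\varepsilon/k$. Audits are determined by the coins alone, so raising $i$'s feedback weakly raises her score and changes no other score. Thus MB satisfies both (M) and transcript monotonicity.

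The next bound is the standard exponential-weights calculation (compare [ACFS]).

**Lemma 2.** *For $\eta\le1$, MB has external regret at most $\frac{k\ln k}{\varepsilon\eta}+\eta T+2\varepsilon T$. If $T>k\ln k$ and $\varepsilon=\eta=(k\ln k/T)^{1/3}$, this equals $4(k\ln k)^{1/3}T^{2/3}$.*

**Proof.** Let $z_{j,t}=x_{j,t}$ if $j$ is audited in round $t$, and $z_{j,t}=0$ otherwise. Let $W_t=\sum_j e^{\eta S_{j,t}}$. Since $e^z\le1+z+z^2$ for $|z|\le1$,

$$\eta\sum_t z_{i,t}-\ln k\ \le\ \ln\frac{W_{T+1}}{W_1}\ \le\ \sum_{t,j}p_{j,t}\big(\eta z_{j,t}+\eta^2z_{j,t}^2\big).$$

Given $\rho_{<t}$, the variable $z_{j,t}$ has mean $\varepsilon x_{j,t}/k$ and second moment at most $\varepsilon/k$. Taking expectations,

$$\mathbb E\sum_t\Big(x_{i,t}-\sum_jp_{j,t}x_{j,t}\Big)\le\frac{k\ln k}{\varepsilon\eta}+\eta T.$$

Audits cost at most a further $2\varepsilon T$. ∎

For MB with two-valued feedback, we need (P) only at the myopic effort.

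**Theorem 3.** *Let $f=\mathrm{MB}(\varepsilon,\eta)$ have external regret at most $R$. Suppose the feedback takes values in $\{-1,1\}$, (E) holds, and $\bar u_{i,t}(m_{i,t})\ge0$ always. Then the conclusion of Theorem 1 holds.*

**Proof.** Step 2 used only (2) and (E), so it suffices to prove (2). Fix an agent and drop her index. Let $S_t$ be her score under the equilibrium $a$. Define her deviation $d$, and her score $S'_t$ under it, recursively by

$$d_t=\begin{cases}m_t&\text{if }S'_t>S_t,\\ b_t&\text{otherwise.}\end{cases}$$

Both scores are functions of $h_t$, so this is a valid policy. It does not change the other agents' scores.

We claim that $S'_t\ge S_t$ always, by the usual coupling of two walks that cannot cross without meeting. The gap starts at $0$, is even, and changes by at most $2$ per round. When it is $0$, we have $d_t=b_t\ge a_t$, so it cannot decrease, by (E). This proves the claim.

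If the gap is $0$, then $q'_t=q_t$ and $d_t=b_t$. If it is positive, then $q'_t\ge q_t$ and $\bar u_t(d_t)=\max\bar u_t\ge0$. In both cases $q'_t\bar u_t(d_t)\ge q_t\bar u_t(b_t)$. The deviation is not profitable, so

$$0\ \ge\ \mathbb E_i\sum_t q_t\big(\bar u_t(b_t)-\bar u_t(a_t)\big).$$

This gives (2) as before. ∎

Random rounding, a familiar device in bandit algorithms [AG], supplies two-valued feedback.

**Corollary 4.** *Assume the standing assumptions of [CGR] and the exit option. Suppose $v(0)=0$, $v(r)\le r$ on $[0,1]$, and $|r-v(r)|\le L$ on $[-1,1]$, where $L>0$. Run MB, tuned as in Lemma 2, using as feedback a random sign with conditional mean $(r-v(r))/L$. Under the sampling convention of Section 2, the policy regret is at most $4L(k\ln k)^{1/3}T^{2/3}$.*

**Proof.** By affinity and the exit option, effort $a$ yields the full-effort return $r_1$ with probability $a$, and $0$ otherwise. So $w_i(a,y)=a\,\mathbb E[r_1-v(r_1)]$. Mean returns are nondecreasing in effort, so $\mathbb E r_1\ge0$. Jensen's inequality then gives $\mathbb E v(r_1)\le v(\mathbb E r_1)\le\mathbb E r_1$.

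Thus $w_i$ is nondecreasing in $a$. The sign is $+1$ with probability $(1+w_i/L)/2$, so (E) holds. Also $\bar u_{i,t}(m_{i,t})\ge\bar u_{i,t}(0)=0$. Apply Theorem 3 and Lemma 2, measuring the principal's payoff in units of $L$. ∎

This covers every linear contract $v(r)=\alpha r$ with $0\le\alpha\le1$, taking $L=1$.

## 5. The printed statement is false

**Theorem 5.** *For each of (E), (M) and (P), and every $T\ge3$, there are a two-agent instance and a mechanism with these properties:*

- *The standing assumptions and exit option hold, beliefs have full support, and $v(r)=r/2$.*
- *The mechanism is transcript monotone and has external regret $O(T^{2/3})$.*
- *The other two hypotheses hold.*
- *Equilibria exist, and the policy regret at some state sequence is at least $T/2-2$.*

### Common construction

There are two states, $G$ and $N$. The feedback is the principal's payoff $r/2$. Agent 2 always returns $0$ and has cost $c_2(a)=a$.

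With effort $a$, agent 1 starts a project with probability $a$, and otherwise returns $0$. The project returns $1$ in state $G$ and has mean $0$ in state $N$. Her cost is $\kappa a$, so

$$\bar u_{1,t}(a)=\Big(\tfrac12\Pr[y_t=G\mid y_{<t}]-\kappa\Big)a,$$

where the probability is her belief. Her beliefs and $\kappa$ depend continuously on a parameter $\delta\ge0$. In each example, her unique myopic effort in rounds $1,\dots,T-2$ is $1$ for all small $\delta>0$. The mechanism runs MB in those rounds. With the tuning of Lemma 2, its regret is therefore $O(T^{2/3})$.

Effort $0$ is optimal for agent 2, whose effort affects only her own cost. Agent 1 faces a finite-horizon decision problem on the finitely many histories of states, audits, hires and returns. An optimal policy exists by backward induction. It can be written as a function of $h_t$ by recomputing her own past play. So an equilibrium exists, and agent 1 plays optimally in every equilibrium.

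Call a history *quiet* if the current round is at most $T-2$, all earlier states were $G$, and agent 1's score is $0$. In each example we verify:

> $(\ast)$ At $\delta=0$ and every quiet history, effort $0$ is strictly better than effort $1$, when each is followed by optimal play.

This suffices. By backward induction, action values are continuous in $\delta$ and affine in the current effort. So for some small $\delta>0$, effort $0$ is uniquely optimal at every quiet history.

Fix such a $\delta$, and take the true sequence to be $y=(G,\dots,G)$. Her belief gives it positive probability. By induction on the round, in every equilibrium she almost surely exerts no effort through round $T-2$. The principal therefore earns at most $1$. In every equilibrium of $f_1$, she exerts effort $1$ in those rounds, and the principal earns at least $(T-2)/2$. The policy regret is at least $T/2-2$.

### Example 1: only (E) fails

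Use MB in all rounds. In state $N$, the project returns $1$ with probability $1/3$ and $-1/2$ with probability $2/3$. Let $\kappa=\delta/4$. Agent 1 believes that the next state is $G$ with probability $\delta$ until the first $N$, and with probability $1-\delta$ afterwards. For $0<\delta\le1/2$, every $\bar u_{1,t}$ has positive slope. So (P) holds, and (M) holds because the mechanism is MB.

At score $s$ she is hired with probability $\frac12+g(s)$, where

$$g(s)=\tfrac{1-\varepsilon}{2}\tanh(\eta s/2).$$

This function is odd, and strictly concave on $[0,\infty)$.

At $\delta=0$ and a quiet history, she expects $N$ now and $G$ in all later rounds. The current round pays $0$ in expectation. In later rounds full effort is optimal, since it maximizes both her pay and her score.

Effort $1$ now therefore matters only if she is audited now. In that case it adds $1/2$ to her score with probability $1/3$, and $-1/4$ otherwise. After any number $n\ge0$ of further audits, this gamble strictly lowers her expected hiring probability:

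$$\tfrac13\,g\!\left(\tfrac n2+\tfrac12\right)+\tfrac23\,g\!\left(\tfrac n2-\tfrac14\right)<g\!\left(\tfrac n2\right).$$

For $n\ge1$ this is Jensen's inequality. For $n=0$ it says $g(1/2)<2g(1/4)$, which follows from strict concavity and $g(0)=0$. Each later hire pays $1/2$, so $(\ast)$ holds.

The argument works for all $0<\varepsilon<1$ and $\eta>0$, so it also refutes [CGR, Theorem 5]. The underlying effect, that competition for future business distorts risk-taking, is familiar from mutual funds [BHS, CE].

### Example 2: only (P) fails

In state $N$ the project returns $0$, so (E) holds. Let $\kappa=1/8$. Agent 1 believes the states are independent, with the following probabilities.

| Round | $\Pr[G]$ | $\bar u_{1,t}(a)$ |
|---|---|---|
| $t\le T-2$ | $1/4+\delta$ | $\delta a/2$ |
| $T-1$ | $1/5$ | $-a/40$ |
| $T$ | $3/4$ | $a/4$ |

Let $S$ be her score after round $T-2$. The last two rounds go as follows, with agent 2 hired whenever agent 1 is not.

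- In round $T-1$, toss a fair coin. Hire agent 1 if it shows heads or if $S>0$.
- In round $T$, hire agent 1 if that coin showed heads and her feedback in round $T-1$ was positive.

For fixed coins, these decisions are nondecreasing in agent 1's feedback and ignore agent 2's. So (M) and transcript monotonicity hold.

Suppose she is hired in round $T-1$ with probability $q$ and exerts effort $a$ there. With full effort in round $T$, the last two rounds are worth

$$-\frac{qa}{40}+\frac12\cdot\frac a5\cdot\frac14=\frac{(1-q)a}{40}.$$

Their optimal value is $1/80$ if $S=0$, where $q=1/2$. It is $0$ if $S>0$, where $q=1$.

At $\delta=0$ the earlier rounds pay nothing in expectation. At a quiet history, effort $0$ through round $T-2$ secures $S=0$, while effort $1$ makes $S>0$ with positive probability. So $(\ast)$ holds.

In particular, for general monotone mechanisms the exit option cannot replace (P).

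### Example 3: only (M) fails

Use the instance of Example 2, but with $\Pr[G]=1/4+\delta$ in round $T-1$ as well. Now (E) and (P) hold. Change the last two rounds as follows.

- In round $T-1$, hire agent 1 exactly when $S>0$.
- In round $T$, hire her exactly when she was not hired in round $T-1$.

The first rule is nondecreasing in her feedback. The second reads only a recorded hire, which transcript monotonicity holds fixed. So the mechanism is transcript monotone.

At $\delta=0$, the last two rounds are worth $1/4$ if $S=0$ and $0$ otherwise. Then $(\ast)$ follows as in Example 2. This completes the proof of Theorem 5. ∎
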